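\documentclass[11pt,a4paper]{article}

\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unavoidable structures in dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tournament $H$ is a \emph{hero} if $H$-free tournaments have bounded chromatic number. Harutyunyan, Le, Newman and Thomass\'e proved that excluding a hero also bounds the chromatic number of digraphs with independence number at most $\alpha$. We determine what happens when an arbitrary family of tournaments, finite or infinite, is excluded: for every $\alpha\ge3$, the chromatic number is bounded if and only if the family contains a hero. The threshold $3$ is exact. We also find the exact range of validity of a conjecture of Nguyen, Scott and Seymour, recently shown to fail for large $c$. Every tournament of sufficiently large chromatic number has two sets of chromatic number at least $c$, one complete to the other, if and only if $c\le3$. For digraphs with independence number two, the condition becomes $c\le2$.
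\end{abstract}

\section{Introduction}\label{sec:intro}

All digraphs considered here are finite, have no loops, and have at most one arc between any two vertices. A set of vertices of a digraph $D$ is \emph{acyclic} if it contains no directed cycle. Following Neumann-Lara \cite{NL}, the \emph{chromatic number} $\chi(D)$ is the least number of acyclic sets that partition $V(D)$. The \emph{independence number} $\alpha(D)$ is the largest size of a set of pairwise non-adjacent vertices, so tournaments are the digraphs with independence number one. We say that $D$ is \emph{$H$-free} if none of its induced subdigraphs is isomorphic to $H$. A tournament $H$ is a \emph{hero} if $H$-free tournaments have bounded chromatic number.

Write $T_k$ for the transitive tournament on $k$ vertices. For disjoint tournaments $H_1,H_2,H_3$, the tournament $H_1\Rightarrow H_2$ is obtained by adding all arcs from $H_1$ to $H_2$. The tournament $\Delta(H_1,H_2,H_3)$ is obtained by adding all arcs from $H_1$ to $H_2$, from $H_2$ to $H_3$ and from $H_3$ to $H_1$. Berger et al.\ found all heroes.

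\begin{theorem}[\cite{BCC}]\label{thm:BCC}
The heroes are the tournaments that can be built from $T_1$ by the operations $H_1\Rightarrow H_2$, $\Delta(H,T_k,T_1)$ and $\Del\!ta(H,T_1,T_k)$, where $H,H_1,H_2$ are already built and $k\ge1$. There are exactly five minimal tournaments that are not heroes.
\end{theorem}

Answering a question of Aboulker, Charbit and Naserasr, Harutyunyan, Le, Newman and Thomass\'e carried this over to dense digraphs.

\begin{theorem}[\cite{HLNT}]\label{thm:HLNT}
For every hero $H$ and every $\alpha\ge1$, the $H$-free digraphs $D$ with $\alpha(D)\le\alpha$ have bounded chromatic number.
\end{theorem}

These theorems concern a single excluded tournament. To understand what a dense digraph of large chromatic number must contain, one has to exclude families. Call a family $\mathcal H$ of tournaments \emph{$\alpha$-heroic} if the digraphs $D$ with $\alpha(D)\le\alpha$ that are $H$-free for all $H\in\mathcal H$ have bounded chromatic number. The general problem of describing the finite families of digraphs whose exclusion bounds the chromatic number was posed in \cite{ACN}, as a directed counterpart of the Gy\'arf\'as--Sumner conjecture. For $\alpha=1$ the situation is intricate. For instance, Kim and Kim \cite{KK} found infinitely many $1$-heroic pairs containing no hero. Our main result gives a complete answer as soon as $\alpha\ge3$.

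\begin{theorem}\label{thm:main}
For $\alpha\ge3$, a family of tournaments is $\alpha$-heroic if and only if it contains a hero. For $\alpha\le2$ this is false: the five minimal non-heroes form an $\alpha$-heroic family.
\end{theorem}

In view of Theorem~\ref{thm:HLNT}, it is enough to prove the next two statements.

\begin{theorem}\label{thm:three}
For every $k$, there is a digraph $D$ with $\alpha(D)\le3$ and $\chi(D)\ge k$ in which every subtournament is a hero.
\end{theorem}

\begin{theorem}\label{thm:two}
There is a constant $C$ such that if $\alpha(D)\le2$ and every subtournament of $D$ is a hero, then $\chi(D)\le C$.
\end{theorem}

One may also ask for unavoidable structures of unbounded size. Since $H_1\Rightarrow H_2$ is a hero whenever $H_1$ and $H_2$ are, it is natural to look for \emph{complete pairs}, that is, disjoint sets $A,B$ with an arc from every vertex of $A$ to every vertex of $B$. Nguyen, Scott and Seymour \cite{NSS1,NSS2} proposed the following for every $c$.

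\begin{conjecture}\label{conj:NSS}
Every tournament of sufficiently large chromatic number has a complete pair $(A,B)$ with $\chi(A),\chi(B)\ge c$.
\end{conjecture}

The case $c=2$ follows from Theorem~\ref{thm:BCC}. The strongest positive result so far gives a complete pair in which one side is a cyclic triangle and the other has large chromatic number \cite{NSS2}. Klingelhoefer and Newman \cite{KN} showed that Conjecture~\ref{conj:NSS}, taken over all $c$, is equivalent to a positive answer to a question of El-Zahar and Erd\H{o}s \cite{EE}: does every graph of bounded clique number and large chromatic number have two \emph{anticomplete} sets (disjoint, with no edge between them) of large chromatic number? Liu and Meng \cite{LM} recently answered this question in the negative, so Conjecture~\ref{conj:NSS} fails for large $c$. We locate the exact point at which it fails.

\begin{theorem}\label{thm:pairs}
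Conjecture~\ref{conj:NSS} is true for $c\le3$ and false for $c\ge4$.
\end{theorem}

Both halves hold in a stronger form. We write $A\to B$ if $A$ and $B$ are disjoint and no arc goes from $B$ to $A$. In a tournament, this says that $(A,B)$ is a complete pair.

\begin{theorem}\label{thm:positive}
For all $\alpha$ and $c$, every digraph $D$ with $\alpha(D)\le\alpha$ and sufficiently large chromatic number has sets $A,B$ with $\chi(A)\ge3$ and $\chi(B)\ge c$ such that $A\to B$ or $B\to A$.
\end{theorem}

\begin{theorem}\label{thm:negative}
For all $k$ and $g$, there is a tournament $T$ with $\chi(T)\ge k$ that has a backedge graph of girth at least $g$, and in which every complete pair has a side of chromatic number at most $3$.
\end{theorem}

In dense digraphs, Theorem~\ref{thm:HLNT} provides complete pairs with both sides of chromatic number at least $2$. Unlike for tournaments, this cannot be improved.

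\begin{theorem}\label{thm:dense}
For every $k$, there is a digraph $D$ with $\alpha(D)\le2$ and $\chi(D)\ge k$ in which every complete pair has a side of chromatic number at most $2$.
\end{theorem}

Finally, the construction behind Theorem~\ref{thm:negative} says something about graphs. The graphs of Liu and Meng, also obtained by a probabilistic argument, have large girth and no two anticomplete sets of chromatic number at least $7$. We lower $7$ to $5$.

\begin{theorem}\label{thm:graphs}
For all $k$ and $g$, there is a graph with chromatic number at least $k$ and girth at least $g$ in which, of any two anticomplete sets, one is $4$-colorable.
\end{theorem}

El-Zahar and Erd\H{o}s \cite{EE} proved that two anticomplete sets of chromatic number at least $3$ can always be found. The value $4$ is therefore the only one left for graphs, and we have not been able to decide it. Nor do we describe all $\alpha$-heroic families for $\alpha\le2$.

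Section~\ref{sec:lifts} presents a random construction that is used for Theorems~\ref{thm:three}, \ref{thm:negative} and~\ref{thm:graphs}. Theorems~\ref{thm:three} and~\ref{thm:two} are proved in Sections~\ref{sec:three} and~\ref{sec:two}, and Theorem~\ref{thm:positive} in Section~\ref{sec:positive}. Section~\ref{sec:negative} contains the three constructions without large pairs.

\subsection{Notation and remarks}

For a vertex $v$ of a digraph, $N^+(v)$, $N^-(v)$ and $N^o(v)$ are its sets of out-neighbors, in-neighbors and non-neighbors. We say that $u$ \emph{sees} $v$ if $uv$ is an arc, and we write $X\Rightarrow Y$ if every vertex of $X$ sees every vertex of $Y$. We abbreviate $\chi(D[X])$ to $\chi(X)$. Note that $\chi(X\cup Y)\le\chi(X)+\chi(Y)$, and that $N^o(v)$ has independence number at most $\alpha(D)-1$. For an undirected graph $G$, the symbols $\chi(G)$ and $\omega(G)$ have their usual meaning, and $N_G(X)$ is the set of vertices with a neighbor in $X$.

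We need one more result of \cite{HLNT}, the local-to-global theorem.

\begin{theorem}[\cite{HLNT}]\label{thm:local}
For all $\alpha$ and $t$, the digraphs $D$ with $\alpha(D)\le\alpha$ and $\chi(N^+(v))\le t$ for all $v$ have bounded chromatic number. The same holds with $N^-$ in place of $N^+$.
\end{theorem}

Let $G$ and $F$ be edge-disjoint graphs on a linearly ordered set. We define a digraph $D(G,F)$ on this set as follows. For $u<v$, there is an arc from $v$ to $u$ if $uv\in E(G)$, no arc if $uv\in E(F)$, and an arc from $u$ to $v$ otherwise. We call $G$ the \emph{backedge graph}. The next observation is standard when $F$ has no edges (see \cite{NSS2}).

\begin{proposition}\label{prop:backedge}
Let $D=D(G,F)$. Then $\alpha(D)=\omega(F)$, and for every set $X$ of vertices,
$$\chi(G[X])/\omega(G\cup F)\le\chi(D[X])\le\chi(G[X]).$$
\end{proposition}

\begin{proof}
The first assertion is clear, and every stable set of $G$ is acyclic in $D$. Now let $Y$ be acyclic, and let $<'$ be an order of $Y$ in which all arcs go forward. Put $u\lhd v$ if $u<v$ and $v<'u$. This is a partial order. The ends of an edge of $G[Y]$ are comparable, and every comparable pair is an edge of $G\cup F$. Hence $Y$ is a union of at most $\omega(G\cup F)$ antichains, each of which is stable in $G$.
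\end{proof}

\section{From graphs to sparse lifts}\label{sec:lifts}

It is well known that any graph can be replaced by a graph of large girth with the same chromatic number, by blowing up its vertices and joining the parts at random. We use a different density for each edge. Random multipartite graphs with widely separated densities go back at least to Pyber, R\"odl and Szemer\'edi \cite{PRS}.

Let $\Gamma$ be a graph with vertex set $\{1,\dots,k\}$ and edges $e_1,\dots,e_m$, where $m\ge1$. Set
$$\eps_0=\frac1{10k}\qquad\text{and}\qquad\eps_t=\eps_{t-1}^{24}\quad(1\le t\le m).$$
Given an integer $n$ and disjoint sets $V_1,\dots,V_k$, we say that the edge $e_t=ij$ is \emph{active} for a set $A$ if both $A\cap V_i$ and $A\cap V_j$ have at least $\eps_tn$ elements.

\begin{lemma}\label{lem:lift}
For every $g$, there are an integer $n>1/\eps_m$ and a graph $G$ of girth at least $g$, with vertex partition $V_1,\dots,V_k$, such that $n/2\le|V_i|\le n$ for all $i$, every edge of $G$ joins $V_i$ to $V_j$ for some $ij\in E(\Gamma)$, and the following hold.
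\begin{enumerate}[label=(\alph*)]
\item\label{it:mix} If $e_t=ij$, and $X\subseteq V_i$ and $Y\subseteq V_j$ both have size at least $\eps_{t-1}n$, then some edge joins $X$ to $Y$.
\item\label{it:deg} If $e_t=ij$, then every vertex of $V_i$ has at most $\eps_{t-1}^{-6}$ neighbors in $V_j$.
\item\label{it:sparse} If no edge of $\Gamma$ is active for $A$, then $G[A]$ is $2$-degenerate.
\item\label{it:chi} $\chi(G)=\chi(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be large and start with parts of size $n$. For each $e_t=ij$, put $d_t=\eps_{t-1}^{-3}$ and join each vertex of $V_i$ to each vertex of $V_j$ independently with probability $d_t/n$. Since $d_t\eps_{t-1}^2\ge10k$, property~\ref{it:mix} fails with probability at most $m4^ne^{-10kn}=o(1)$.

Next, let $A$ be a set of size $s\ge1$ with no active edge, and put $\sigma=s/n\le k$. For $e_t=ij$, the smaller of $A\cap V_i$ and $A\cap V_j$ has size at most $\min(\eps_t,\sigma)n\le\eps_t^{1/4}\sigma^{3/4}n$. The expected number of edges in $A$ is therefore at most
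$$\mu:=\sum_{t=1}^md_t\eps_t^{1/4}\sigma^{3/4}s=\sum_{t=1}^m\eps_{t-1}^3\sigma^{3/4}s\le\tfrac12k^2\eps_0^3\sigma^{3/4}s.$$
The probability that $A$ spans at least $r$ edges is at most $(e\mu/r)^r$. For $r=\lceil3s/2\rceil$ this is at most $(k^2\eps_0^3\sigma^{3/4})^{3s/2}$, because $k^2\eps_0^3\sigma^{3/4}<1$. There are at most $(ek/\sigma)^s$ sets of size $s$, and
$$(ek/\sigma)^s\,(k^2\eps_0^3\sigma^{3/4})^{3s/2}=\big(ek^4\eps_0^{9/2}\sigma^{1/8}\big)^s\le100^{-s}.$$
So, with probability at least $98/99$, every nonempty set with no active edge induces a graph of average degree less than $3$. A subset of such a set has no active edge either, and \ref{it:sparse} follows.

By Markov's inequality, a given vertex violates \ref{it:deg} for a given $t$ with probability at most $1/d_t\le\eps_0^3$. Hence the expected number of vertices violating \ref{it:deg} is at most $2mn\eps_0^3\le n/1000$. The expected number of cycles of length less than $g$ is bounded independently of $n$. Thus, with probability at least $9/10$, at most $n/2$ vertices violate \ref{it:deg} or lie on such a cycle. Fix an outcome for which this, \ref{it:mix} and \ref{it:sparse} all hold, and delete these vertices. Properties \ref{it:mix} and \ref{it:sparse} are preserved.

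It remains to check \ref{it:chi}. Clearly $\chi(G)\le\chi(\Gamma)\le k$. In an optimal coloring of $G$, each $V_i$ has a color that appears on at least $n/(2k)\ge\eps_0n$ of its vertices. By \ref{it:mix}, these colors form a proper coloring of $\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

The idea is as follows. An ordered tournament is a hero if its backedge graph consists of disjoint stars that do not cross, each with consecutive leaves. We start with a backedge graph of large chromatic number, and destroy every other pattern by making two of its vertices non-adjacent. The difficulty is to keep the independence number bounded. We use a shift graph ordered by the middle coordinate. There, any two crossing edges contain a pair of vertices that is adjacent in the classical triangle-free graph of Specker \cite{Spe}, or in a degenerate version of it.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
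Let $\Gamma$ be the shift graph whose vertices are the increasing $5$-tuples of elements of $\{1,\dots,M\}$, where $(a_1,\dots,a_5)$ is adjacent to $(a_2,\dots,a_6)$ for all $a_1<\dots<a_6$. By Ramsey's theorem, we can choose $M$ so that $\chi(\Gamma)\ge3k$. Apply Lemma~\ref{lem:lift} to obtain a graph $G$ of girth at least $5$ with $\chi(G)\ge3k$. Each vertex $x$ of $G$ lies in the part indexed by some $5$-tuple, which we denote by $(x_1,\dots,x_5)$.

Two vertices are in the same \emph{block} if they have the same middle triple $(x_2,x_3,x_4)$. Order $V(G)$ so that every block is an interval and $x<y$ whenever $x_3<y_3$. If $xy$ is an edge of $G$ with $x<y$, then
\begin{equation}\label{eq:shift}
(y_1,y_2,y_3,y_4)=(x_2,x_3,x_4,x_5).
\end{equation}
In particular, blocks are stable in $G$, the later neighbors of a vertex all lie in one block, and so do its earlier neighbors. Write
$$x\prec y\qquad\text{if}\qquad x_3\le y_2\le x_4\le y_3.$$
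This relation depends only on the blocks of $x$ and $y$. It implies $x_3<y_3$, and hence $x<y$. By \eqref{eq:shift}, it holds for every edge $xy$ of $G$ with $x<y$. Let $F$ consist of the pairs $xy\notin E(G)$ with $x\prec y$, and let $D=D(G,F)$.

\begin{claim}
$\omega(G\cup F)\le3$.
\end{claim}

\begin{proof}
If $x<y<z$ form a triangle of $G\cup F$, then $y_3\le z_2\le x_4\le y_3$, so $x_4=y_3$. If $x<y<z<w$ formed a clique, the triangles $xyz$ and $xzw$ would give $y_3=x_4=z_3$, contrary to $y\prec z$.
\end{proof}

By Proposition~\ref{prop:backedge}, $\alpha(D)\le3$ and $\chi(D)\ge k$. Now let $X$ induce a tournament. Then
\begin{equation}\label{eq:closed}
xy\in E(G)\quad\text{for all }x,y\in X\text{ with }x\prec y.
\end{equation}

\begin{claim}\label{cl:stars}
Every component of $G[X]$ with at least two vertices is a complete bipartite graph whose sides are the intersections of $X$ with two blocks. One of the two sides is a single vertex.
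\end{claim}

\begin{proof}
No vertex $y\in X$ has both an earlier neighbor $x$ and a later neighbor $z$ in $G[X]$. Indeed, we would have $z_2=y_3=x_4$, so $x\prec z$, and \eqref{eq:closed} would give a triangle in $G$. Now take an edge $xy$ of $G[X]$ with $x<y$, and let $P$ and $Q$ be the intersections of $X$ with the blocks of $x$ and $y$. By \eqref{eq:closed}, $G$ contains all edges between $P$ and $Q$. A vertex of $P$ then has no earlier neighbor in $X$, and its later neighbors in $X$ all lie in $Q$. The symmetric statement holds for $Q$, so $P\cup Q$ is a component. As $G$ has no $4$-cycle, $|P|=1$ or $|Q|=1$.
\end{proof}

\begin{claim}\label{cl:cross}
If $xy$ and $x'y'$ are edges of $G[X]$ with $x<x'<y<y'$, then they belong to the same component of $G[X]$.
\end{claim}

\begin{proof}
We have $x_3\le x'_3\le y_3\le y'_3$. By \eqref{eq:shift}, $x'_3=y'_2$ and $y_3=x_4$. So $x\prec y'$, and $xy'\in E(G)$ by \eqref{eq:closed}.
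\end{proof}

We show by induction on $|X|$ that $D[X]$ is a hero. Let $v$ be the first vertex of $X$, and assume $|X|\ge2$. If $v$ is isolated in $G[X]$, then $D[X]=T_1\Rightarrow D[X\setminus\{v\}]$ and we are done. Otherwise, by Claim~\ref{cl:stars}, $X$ splits into consecutive intervals $P,Y,Q,Z$, where $P$ and $Q$ are the sides of the component of $v$. Both $P$ and $Q$ are transitive, and one of them is a single vertex. By Claim~\ref{cl:cross}, no edge of $G$ joins $Y$ to $Z$. Hence $P\cup Y\cup Q$ induces $\Delta(D[Y],D[Q],D[P])$ if $Y\ne\emptyset$, and a transitive tournament otherwise. In both cases it induces a hero. Finally $P\cup Y\cup Q\Rightarrow Z$, so $D[X]$ is a hero.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We first order the vertices so that each vertex has backward arcs only with a set of bounded chromatic number. A few small non-heroes then force non-adjacent pairs around every vertex that has many backward arcs on both sides. Since there are no three pairwise non-adjacent vertices, these forced pairs can be properly colored with few colors, and this will bound the chromatic number of the backedge graph.

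We begin with some facts about heroes. By definition, subtournaments and reverses of heroes are heroes. A \emph{module} of a tournament is a set $M$ such that every vertex outside $M$ sees all of $M$ or none of it. A tournament is \emph{prime} if its only modules with at least two vertices are the whole vertex set.

\begin{lemma}\label{lem:hero}
Let $H$ be a hero. Then $\chi(H)\le2$, $H$ is not $\Delta(T_2,T_2,T_2)$, and $H$ is not prime if it has at least four vertices. Moreover, if $C,C'$ are cyclic triangles of $H$ and $C'\Rightarrow\{v\}\Rightarrow C$ for some vertex $v$, then $C'\Rightarrow C$.
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm:BCC}. By induction, $H$ has an order whose backedge graph is a forest: in $\Delta(H',T_k,T_1)$ or $\Delta(H',T_1,T_k)$, place $H'$ between the two other parts. So $\chi(H)\le2$. The parts in the last step of the construction of $H$ are modules, so $H$ is not prime when it has at least four vertices. A strongly connected hero other than $T_1$ has a vertex whose deletion destroys strong connectivity, and $\Delta(T_2,T_2,T_2)$ has no such vertex.

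For the last assertion we may assume that $V(H)=C\cup C'\cup\{v\}$. If some arc goes from $C$ to $C'$, then $H$ is strongly connected, so $H=\Delta(H_1,H_2,H_3)$ with $H_2$ and $H_3$ transitive. A cyclic triangle either lies in $H_1$ or meets all three parts. In the latter case, every other vertex has both an in-neighbor and an out-neighbor in it. Hence $C\cup C'\subseteq V(H_1)$, which leaves only one vertex for $H_2$ and $H_3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:prime}
The following tournaments, given by an order and the list of backedges, are not heroes:
\begin{enumerate}[label=(\roman*)]
\item\label{it:path} $x,f,y,f',z$, with backedges $xy$, $yz$ and possibly $xz$;
\item\label{it:alt} $y_1,y,y_2,f,z$, with backedges $y_1z$ and $y_2z$;
\item\label{it:zigzag} $x,x',f,y,y'$, with backedges $xy'$, $x'y'$, $x'y$ and possibly $xx'$ or $yy'$ or both.
\end{enumerate}
\end{lemma}

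\begin{proof}
We check that they are prime. Let $M$ be a module with at least two vertices. Note that if $M$ contains two vertices of a cyclic triangle, then it contains the third.

In \ref{it:path}, suppose that $M$ contains the cyclic triangle $xfy$. Then it contains $z$, which sees $y$ and not $f$, and so it contains everything. The triangle $yf'z$ is symmetric. Otherwise $M$ is one of $\{x,f'\}$, $\{x,z\}$, $\{f,z\}$, $\{f,f'\}$, and these are split by $f$, $f$, $f'$, $y$ respectively.

In \ref{it:alt}, $M\setminus\{z\}$ is an interval of the transitive tournament $y_1,y,y_2,f$. Since $z$ splits any two consecutive vertices of it, $z\in M$. Vertices before the interval must then see $z$, and vertices after it must be seen by $z$. This forces $y_1,f\in M$, so $M$ is everything.

In \ref{it:zigzag}, the triangles $xfy'$, $x'fy'$ and $x'fy$ are cyclic, so $M$ is everything if $f\in M$. If $f\notin M$, then $M$ is $\{x,x'\}$ or $\{y,y'\}$, and these are split by $y$ and $x$ respectively.
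\end{proof}

For the rest of this section, $D$ is a digraph with $\alpha(D)\le2$ whose subtournaments are all heroes. In particular $\chi(N^o(v))\le2$ for every $v$. The next lemma adapts an argument given for tournaments by Nguyen, Scott and Seymour \cite{NSS2}.

\begin{lemma}\label{lem:order}
There is an absolute constant $K$ for which $V(D)$ has a linear order with the following property. For every vertex $v$, the set $Z(v)$ consisting of $v$, its non-neighbors, its later in-neighbors and its earlier out-neighbors has chromatic number at most $K$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:HLNT}, there is an absolute constant $h$ such that every set of chromatic number greater than $h$ contains a cyclic triangle. Let $t=h+7$, and write $I(a,b)=N^+(a)\cap N^-(b)$.

There are no vertices $a,b$ such that $I(a,b)$ and $I(b,a)$ both have chromatic number at least $t$. Otherwise, choose a cyclic triangle $C\subseteq I(a,b)$, and then a cyclic triangle $C'\subseteq I(b,a)$ avoiding the non-neighbors of the vertices of $C$. Lemma~\ref{lem:hero} gives $C'\Rightarrow C$ when applied with $a$, and $C\Rightarrow C'$ when applied with $b$.

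Put $a\ll b$ if $\chi(I(a,b))\ge2t+3$. Suppose that $v_1\ll v_2\ll\dots\ll v_m\ll v_{m+1}=v_1$, and let $A_i=I(v_i,v_{i+1})$. For each $i$, one of $A_i\cap N^+(v_1)$ and $A_i\cap N^-(v_1)$ has chromatic number at least $t$. Let $i$ be the largest index for which the first set does. It exists and is less than $m$, because $A_1\subseteq N^+(v_1)$ and $A_m\subseteq N^-(v_1)$. Then $I(v_1,v_{i+1})\supseteq A_i\cap N^+(v_1)$ and $I(v_{i+1},v_1)\supseteq A_{i+1}\cap N^-(v_1)$ both have chromatic number at least $t$, a contradiction.

So there is a linear order in which $a\ll b$ implies $a<b$. Let $A$ be the set of later in-neighbors of $v$. For every $w\in A$ we have $\chi(N^+(w)\cap A)\le\chi(I(w,v))<2t+3$, so $\chi(A)$ is bounded by Theorem~\ref{thm:local}. The earlier out-neighbors of $v$ are treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Order $V(D)$ as in Lemma~\ref{lem:order}. Split it into consecutive intervals $I_1,I_2,\dots$ of chromatic number $5K+1$, except that the last one may have smaller chromatic number. Then $V(D)$ is covered by $2(5K+1)$ sets $W$, each of which is a union of acyclic sets $W_j\subseteq I_j$ over the indices $j$ of one parity. Fix such a set $W$, and call the sets $W_j$ its \emph{blocks}. Reorder each block so that its arcs go forward, and write $D[W]=D(G,F)$. The graph $F$ is triangle-free, and the blocks are stable in $G$. It suffices to prove that $\chi(G)\le900$.

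Between any two blocks lies an interval $I_j$ disjoint from $W$. Given at most five vertices, this interval contains a vertex $f$ outside all of their sets $Z(\cdot)$. We call $f$ a \emph{filler}. It is adjacent to the given vertices, is seen by those in earlier intervals, and sees those in later intervals. When we need two fillers, we choose them one after the other.

Two vertices of $W$ are \emph{linked} if they are joined in $G$. The word \emph{adjacent} always refers to $D$. A \emph{fork with center $z$} is a pair of adjacent vertices that are both linked to $z$, and are both before $z$ or both after $z$. We will use repeatedly that any three vertices include an adjacent pair.

\begin{claim}\label{cl:A}
If $x<y<z$ and $y$ is linked to $x$ and $z$, then $x$ and $z$ are non-adjacent.
\end{claim}

\begin{proof}
Otherwise, a filler between $x$ and $y$ and a filler between $y$ and $z$ yield the tournament \ref{it:path} of Lemma~\ref{lem:prime}.
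\end{proof}

\begin{claim}\label{cl:B}
Let $y_1<y_2$ be a fork with center $z$. Then $y_1$ and $y_2$ are in the same block. Moreover, every $y\in W$ between them is linked to $z$ or is non-adjacent to one of $y_1,y_2,z$.
\end{claim}

\begin{proof}
By symmetry, assume $z>y_2$. By Claim~\ref{cl:A}, $y_1$ and $y_2$ are not linked. If they are in different blocks, let $y$ be a filler between them. If they are in the same block, let $y$ be a vertex contradicting the second assertion. In either case, a filler $f$ between $y_2$ and $z$ yields the tournament \ref{it:alt}.
\end{proof}

\begin{claim}\label{cl:C}
If $\{y,y'\}$ is a fork with center $x'$ and $\{x,x'\}$ is a fork with center $y'$, then $x$ and $y$ are non-adjacent.
\end{claim}

\begin{proof}
By Claim~\ref{cl:B}, each fork lies in one block, and by symmetry we may assume that $\{x,x'\}$ comes first. If $x$ and $y$ are linked, two fillers between the blocks yield $\Delta(T_2,T_2,T_2)$. If they are adjacent but not linked, one filler yields the tournament \ref{it:zigzag}.
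\end{proof}

\begin{claim}\label{cl:D}
Let $\{x,x'\}$ and $\{z,z'\}$ be forks with center $u$, where $x,x'<u<z,z'$. Let $y,w>u$ be such that $\{u,y\}$ is a fork with center $x'$ and $\{u,w\}$ is a fork with center $z'$. Then $y$ and $w$ are distinct and non-adjacent.
\end{claim}

\begin{proof}
By Claim~\ref{cl:A}, $x$ and $x'$ are non-adjacent to $z$ and $z'$. By Claim~\ref{cl:C}, $y$ is non-adjacent to $x$, and $w$ is non-adjacent to $z$. Since $\alpha(D)\le2$, it follows that $y$ is adjacent to $z$ and $z'$, and that $w$ is adjacent to $x$ and $x'$. In particular $y\ne w$.

Suppose that $y<w$. If $y$ were linked to $z'$, then $\{u,y\}$ would be a fork with center $z'$, and Claim~\ref{cl:C} would make $y$ non-adjacent to $z$. So Claim~\ref{cl:B}, applied to the fork $\{u,w\}$, shows that $y$ is non-adjacent to one of $u,w,z'$. This vertex can only be $w$. If $w<y$, the same argument applies with $(x,x',y)$ and $(z,z',w)$ exchanged.
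\end{proof}

Now split $W$ into consecutive intervals $J_1,J_2,\dots$ with $\chi(F[J_i])=9$, except that the last one may have $\chi(F[J_i])<9$. A vertex \emph{spans} $J_i$ if it is the center of a fork with one vertex before $J_i$ and the other after $J_i$.

\begin{claim}\label{cl:E}
At most four vertices span any given interval $J_i$.
\end{claim}

\begin{proof}
A vertex that spans $J_i$ lies before or after $J_i$. If there are five, then three lie on the same side, and two of these, say $z$ and $z'$, are adjacent. By Claim~\ref{cl:B}, every vertex of $J_i$ is linked to both $z$ and $z'$, or is non-adjacent to one of six vertices, namely $z$, $z'$ and the vertices of their two forks. The non-neighbors of a vertex form a stable set of $F$. By Claim~\ref{cl:C}, the vertices of $J_i$ linked to both $z$ and $z'$ are pairwise non-adjacent, so there are at most two of them. Thus $\chi(F[J_i])\le8$. This is impossible, as $J_i$ is not the last interval.
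\end{proof}

We can cover $W$ by $18$ sets $U$, each of which is a union of $F$-stable subsets of the intervals $J_i$, over the indices $i$ of one parity. Fix such a set $U$. We finish by showing that $\chi(G[U])\le50$. Call an ordered pair $(u,v)$ of linked vertices of $U$, with $u\in J_i$, \emph{regular} if
\begin{enumerate}[label=(\arabic*)]
\item $v$ does not span $J_{i+1}$;
\item $v$ belongs to a fork with center $u$; and
\item there is $u^+\in U$ with $u^+>u$ such that $\{u,u^+\}$ is a fork with center $v$.
\end{enumerate}
In this case $u^+\in J_i\cup J_{i+1}$ by (1), so $u^+\in J_i$ by parity. No vertex $u$ has regular pairs $(u,x')$ and $(u,z')$ with $x'<u<z'$, since Claim~\ref{cl:D} would then give two non-adjacent vertices in $U\cap J_i$. Hence the edges of $G[U]$ that are regular in both directions form a bipartite graph.

For fixed $u$, at most four pairs violate (1), by Claim~\ref{cl:E}. At most four violate (2), because the offending vertices $v$ on one side of $u$ are pairwise non-adjacent. For the same reason, for fixed $v$, at most four pairs violate (3). So each remaining edge of $G[U]$ can be assigned to one of its ends, with at most $12$ edges assigned to any vertex. These edges form a $24$-degenerate graph, and therefore $\chi(G[U])\le2\cdot25$.
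\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

The proof has two steps. We first find a chain of sets of large chromatic number with few backward arcs at each vertex. This step uses mountains and thick arcs, which were introduced in \cite{BCC} and applied to dense digraphs in \cite{HLNT}. In the second step, in the spirit of the Gy\'arf\'as path argument \cite{Gy}, we grow a connected set of backward arcs in the middle of the chain. Its $2$-coloring is forced. We stop as soon as it reaches enough of one end of the chain to make a $2$-coloring impossible. At that moment it has reached very little of the other end.

We may assume that $c\ge3$. Call $(A,B)$ a \emph{good pair} if $\chi(A)\ge3$, $\chi(B)\ge c$, and $A\to B$ or $B\to A$. Let $\mathcal C$ be the class of digraphs with independence number at most $\alpha$ and no good pair. It is closed under taking induced subdigraphs. Suppose for a contradiction that $\mathcal C$ has unbounded chromatic number, with $\alpha$ as small as possible. Then there is $b$ such that $\chi(N^o(v))\le b$ for every vertex $v$ of every member of $\mathcal C$. By Theorem~\ref{thm:HLNT}, there is $h$ such that in a member of $\mathcal C$, every set of chromatic number greater than $h$ contains a cyclic triangle.

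A \emph{$K$-chain} is a sequence of disjoint sets $W_1,\dots,W_m$ such that, whenever $i<j$,
$$\chi(N^-(x)\cap W_j)\le K\ \text{ for all }x\in W_i,\qquad\chi(N^+(y)\cap W_i)\le K\ \text{ for all }y\in W_j.$$

\begin{lemma}\label{lem:chain}
There is $K$ such that, for every $\ell$, some member of $\mathcal C$ contains a $K$-chain of seven sets, each of chromatic number at least $\ell$.
\end{lemma}

\begin{proof}
Let $s_1=1$ and $s_{r+1}=r+1+\binom{r+1}2s_r$. By an \emph{$r$-mountain} we mean a set of at most $s_r$ vertices with chromatic number at least $r$.

Suppose that $D\in\mathcal C$ contains a $5$-mountain $Q$. The vertices outside $Q$ that are adjacent to all of $Q$ split into at most $2^{s_5}$ sets $Y$, each satisfying $Q_1\Rightarrow Y\Rightarrow Q_2$ for some partition $(Q_1,Q_2)$ of $Q$. One of $Q_1,Q_2$ has chromatic number at least $3$, so $\chi(Y)<c$. Hence $\chi(D)\le s_5(b+1)+2^{s_5}c$.

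Consequently, there is a least $r\in\{1,2,3,4\}$ such that the members of $\mathcal C$ with no $(r+1)$-mountain have unbounded chromatic number. Choose $K$ so that every member of $\mathcal C$ with chromatic number greater than $K$ contains an $r$-mountain. Call an arc $uv$ \emph{heavy} if $\chi(N^+(v)\cap N^-(u))>K$. A \emph{heavy clique} is a set of vertices pairwise joined by heavy arcs.

A heavy clique of size $r+1$ gives an $(r+1)$-mountain. To see this, add to the clique an $r$-mountain $Q_{uv}\subseteq N^+(v)\cap N^-(u)$ for each of its arcs $uv$. In an $r$-coloring of the resulting set, some arc $uv$ of the clique has both ends of the same color. This color also appears in $Q_{uv}$, and we get a monochromatic cyclic triangle.

So there is a least $s\ge1$ such that the class $\mathcal C'$ of members of $\mathcal C$ with no heavy clique of size $s+1$ has unbounded chromatic number. An arc that is heavy in an induced subdigraph is heavy in the whole digraph, so $\mathcal C'$ is closed under taking induced subdigraphs. For $D\in\mathcal C'$ and $v\in V(D)$, let $N^*(v)$ be the set of vertices joined to $v$ by a heavy arc. Then $D[N^*(v)]$ has no heavy clique of size $s$. By the choice of $s$, we have $\chi(N^*(v))\le K'$ for some constant $K'$.

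Let $D\in\mathcal C'$ have sufficiently large chromatic number. By Theorem~\ref{thm:local}, the set of vertices $v$ with $\chi(N^+(v))<\ell+K'$ has bounded chromatic number, and likewise for $N^-$. So for some $v$, both $X=N^-(v)\setminus N^*(v)$ and $Y=N^+(v)\setminus N^*(v)$ have chromatic number at least $\ell$. No arc between $v$ and $X\cup Y$ is heavy, so $X,Y$ is a $K$-chain. Since $\ell$ is arbitrary, we can apply the same argument inside $X$ and inside $Y$, and then once more inside each of the four sets obtained. This gives a $K$-chain of eight sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $\ell_0=3c+2h+4K+1$. Take $D\in\mathcal C$ with a $K$-chain $W_1,\dots,W_7$ whose sets have chromatic number at least $\ell_0+9(K+b)$. Choose cyclic triangles $C_j\subseteq W_{2j}$ for $j=1,2,3$. From $W_{2i-1}$, delete every vertex that is non-adjacent to one of these nine vertices or is joined to one of them by a backward arc. We obtain sets $R_1,R_2,R_3,R_4$ of chromatic number at least $\ell_0$ such that
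$$R_i\Rightarrow C_j\ \text{ for }i\le j,\qquad C_j\Rightarrow R_i\ \text{ for }i>j.$$
Let $G$ be the undirected graph on $R_1\cup\dots\cup R_4$ formed by the arcs from $R_j$ to $R_i$ with $i<j$. It has the following three properties.

\begin{enumerate}[label=(\Alph*)]
\item\label{it:small} For $x\in R_i$ and $j\ne i$, we have $\chi(N_G(\{x\})\cap R_j)\le K$.
\item\label{it:touch} If $X\subseteq R_i$ and $Y\subseteq R_j$, with $i\ne j$, both have chromatic number at least $c$, then some edge of $G$ joins them.
\item\label{it:forced} In a $2$-coloring of an induced subdigraph of $D$ containing $C_1\cup C_2\cup C_3$, the ends of an edge of $G$ get different colors.
\end{enumerate}
Property \ref{it:small} holds by the definition of a chain, and \ref{it:touch} holds because $D$ has no good pair. For \ref{it:forced}, let $xy\in E(G)$ with $x\in R_i$, $y\in R_j$ and $i<j$. Every vertex of $C_i$ forms a cyclic triangle with $x$ and $y$, and $C_i$ receives both colors.

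\begin{claim}
Some component $P$ of $G[R_2\cup R_3]$ satisfies $\chi(P\cap R_2)\ge c$.
\end{claim}

\begin{proof}
Suppose not. Adding components one at a time, we find a union $U$ of components with $c\le\chi(U\cap R_2)\le2c$. Then $\chi(R_2\setminus U)\ge c$ as well. One of $R_3\cap U$ and $R_3\setminus U$ has chromatic number at least $c$. But no edge of $G$ joins the first to $R_2\setminus U$, or the second to $R_2\cap U$. This contradicts \ref{it:touch}.
\end{proof}

By \ref{it:touch}, $\chi(R_1\setminus N_G(P))<c$, and so $\chi(N_G(P)\cap R_1)>2h$. List the vertices of $P$ so that every initial segment is connected in $G$. Let $P'$ be the shortest initial segment for which one of the sets
$$N_G(P')\cap R_1\qquad\text{and}\qquad N_G(P')\cap R_4$$
has chromatic number greater than $2h$. By \ref{it:small}, both have chromatic number at most $2h+K$. Reversing all arcs and the order of the chain if necessary, we may assume that the first has chromatic number greater than $2h$. Then, for some $i\in\{2,3\}$, the set $N_G(P'\cap R_i)\cap R_1$ contains a cyclic triangle $Z$. Put
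$$A=P'\cup Z\cup C_1\cup C_2\cup C_3\qquad\text{and}\qquad B=R_4\setminus N_G(P'\cup Z).$$
Then $A\to B$, and $\chi(B)\ge\ell_0-(2h+K)-3K\ge c$.

Suppose that $A$ has a $2$-coloring. The graph $G[P']$ is connected and bipartite, with sides in $R_2$ and $R_3$, so $P'\cap R_i$ is monochromatic by \ref{it:forced}. By \ref{it:forced} again, all of $Z$ has the other color, which is impossible. Hence $\chi(A)\ge3$, and $(A,B)$ is a good pair. This contradiction proves the theorem.
\end{proof}

\section{Digraphs without large complete pairs}\label{sec:negative}

\subsection{Tournaments and graphs}

Apply Lemma~\ref{lem:lift} to the complete graph on $\{1,\dots,k\}$, with $k\ge2$ and $g\ge5$. We always write its edges as $ij$ with $i<j$. We list them by increasing $j$, and for equal $j$ by decreasing $i$:
$$12,\ 23,\ 13,\ 34,\ 24,\ 14,\ \dots$$
Let $G$ be the resulting graph, so that $\chi(G)=k$, and write $A_i=A\cap V_i$. The order of the edges has been chosen so that two active edges force an edge of $G$ unless they are nested.

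\begin{claim}\label{cl:nest}
Suppose that $ii'$ is active for $A$ and $jj'$ is active for $B$, where $i<j$ and $i'<j'$. Then some edge of $G$ joins $A_i$ to $B_{j'}$.
\end{claim}

\begin{proof}
The edge $ij'=e_t$ is listed after both $ii'$ and $jj'$. Hence $|A_i|,|B_{j'}|\ge\eps_{t-1}n$, and Lemma~\ref{lem:lift}\ref{it:mix} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Order $V(G)$ so that $V_1<V_2<\dots<V_k$, and let $T$ be the tournament with backedge graph $G$. By Proposition~\ref{prop:backedge}, $\chi(T)\ge k/2$, which is arbitrarily large.

Let $A\Rightarrow B$, and suppose that $ii'$ is active for $A$ and $jj'$ is active for $B$. If $j<i'$, then all arcs from $A_{i'}$ to $B_j$ go backward. Both sets have at least $\eps_mn>1$ vertices, so $G$ contains a $4$-cycle, a contradiction. Thus $i<i'\le j<j'$, and Claim~\ref{cl:nest} gives an arc from $B_{j'}$ to $A_i$, again a contradiction. So one of $A,B$ has no active edge. By Lemma~\ref{lem:lift}\ref{it:sparse}, it is $3$-colorable in $G$, and hence in $T$.
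\end{proof}

Together with Theorem~\ref{thm:positive}, this proves Theorem~\ref{thm:pairs}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $A$ and $B$ be anticomplete in $G$. By Lemma~\ref{lem:lift}\ref{it:sparse}, we may assume that both have active edges. Among all edges active for $A$ or for $B$, choose $lr$ with $r-l$ minimum; by symmetry, say it is active for $B$. Let $ij$ be active for $A$. By Claim~\ref{cl:nest}, one of the intervals $[i,j]$ and $[l,r]$ contains the other, so $i\le l<r\le j$.

Let $J$ be the set of upper ends of the edges active for $A$, and let
$$S=\bigcup_{j\in J}\Big(A_j\setminus\bigcup_{j'\in J,\ j'>j}N_G(A_{j'})\Big).$$
Then $S$ is stable. We show that $A\setminus S$ has no active edge, so that it is $3$-colorable and $A$ is $4$-colorable.

Let $j<j'$ be in $J$, and let $jj'=e_t$. This edge is not active for $A$, since $j>l$. It is listed after every edge with upper end $j$, and one of those is active for $A$, so $|A_j|\ge\eps_tn$. Therefore $|A_{j'}|<\eps_tn$, and Lemma~\ref{lem:lift}\ref{it:deg} gives
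$$|N_G(A_{j'})\cap V_j|<\eps_{t-1}^{-6}\eps_tn\le\eps_{t-1}n/k.$$
Every edge $e_u$ with upper end $j$ satisfies $u\le t-1$. Summing over $j'$, we get $|A_j\setminus S|<\eps_un$ for every such edge. So no edge with upper end in $J$ is active for $A\setminus S$, and the other edges were not active even for $A$.
\end{proof}

\subsection{Independence number two}

For Theorem~\ref{thm:dense}, we build a backedge graph in which every odd cycle is spread over many parts, and let the non-adjacent pairs come from an expander on the set of parts. The construction and its Fourier analysis are modeled on the long code (see H\aa stad \cite{Ha}). A different graph on binary functions was used by Chen, van der Holst and Wang \cite{CHW} to rule out complete pairs between two prescribed sets of a tournament.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\tau=1/(10k)$, and let $n$ be large. There is a triangle-free graph $\Gamma$ on $\{1,\dots,n\}$, of maximum degree at most $\tau n-1$, in which any two sets of size greater than $\tau n$ are joined by an edge. Indeed, take a random graph on $2n$ vertices with edge probability $30/(\tau^2n)$. With probability tending to one, any two disjoint sets of size at least $\tau n/3$ are joined by an edge, and at most $n$ vertices lie in a triangle or have degree greater than $\sqrt n$. Keep $n$ of the other vertices.

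Let $\mathcal U$ be the family of subsets of $\{1,\dots,n\}$ of size at most $\tau n$, and let $\mathcal U_i$ consist of its members that contain $i$. Our vertices are the pairs $(i,s)$ with $s\colon\mathcal U_i\to\{-1,1\}$, in any linear order. We call $i$ the \emph{index} of $(i,s)$. For $i\ne j$, join $(i,s)$ to $(j,s')$
\begin{itemize}
\item in $F$, if $ij\in E(\Gamma)$;
\item in $G$, if $ij\notin E(\Gamma)$ and $s(U)=-s'(U)$ for all $U\in\mathcal U_i\cap\mathcal U_j$.
\end{itemize}
Let $D=D(G,F)$. Since $F$ is triangle-free, $\alpha(D)\le2$.

For $U\in\mathcal U$, the vertices with index in $U$ induce a bipartite subgraph of $G$, the side of $(i,s)$ being $s(U)$. So a set with chromatic number at least $3$ in $D$ has more than $\tau n$ different indices. Any two such sets are joined by an edge of $F$, and thus do not form a complete pair. Also $G$ is triangle-free, so $\omega(G\cup F)\le5$ by Ramsey's theorem. By Proposition~\ref{prop:backedge}, it remains to show that $\chi(G)\ge1/(2\tau)=5k$.

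Let $I$ be stable in $G$. Let $f_i(s)=1$ if $(i,s)\in I$ and $f_i(s)=0$ otherwise, and let $a_i$ be the mean of $f_i$. Expand
$$f_i(s)=\sum_{\mathcal S\subseteq\mathcal U_i}\hat f_i(\mathcal S)\prod_{U\in\mathcal S}s(U),$$
and put $\hat f_i(\mathcal S)=0$ if $\mathcal S\not\subseteq\mathcal U_i$. Then $\hat f_i(\emptyset)=a_i$ and $\sum_{\mathcal S}\hat f_i(\mathcal S)^2=a_i$. For distinct $i,j$ with $ij\notin E(\Gamma)$, average $f_i(s)f_j(s')$ over all edges $(i,s)(j,s')$ of $G$. Since $I$ is stable, we get
$$0=\sum_{\mathcal S}(-1)^{|\mathcal S|}\hat f_i(\mathcal S)\hat f_j(\mathcal S),\qquad\text{so}\qquad a_ia_j\le\sum_{\mathcal S\ne\emptyset}|\hat f_i(\mathcal S)\hat f_j(\mathcal S)|.$$
For each $i$, this leaves out at most $\tau n$ values of $j$. For each $\mathcal S\ne\emptyset$, at most $\tau n$ indices $i$ have $\hat f_i(\mathcal S)\ne0$, as they must lie in every member of $\mathcal S$. By the Cauchy--Schwarz inequality,
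$$\Big(\sum_ia_i\Big)^2\le\tau n\sum_ia_i+\sum_{\mathcal S\ne\emptyset}\Big(\sum_i|\hat f_i(\mathcal S)|\Big)^2\le2\tau n\sum_ia_i.$$
All indices occur equally often, so $|I|\le2\tau|V(G)|$. Hence $\chi(G)\ge1/(2\tau)$, as required.
\end{proof}

\end{document}
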